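\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\La}{\Lambda}
\newcommand{\Ln}{\Lambda_{\mathrm{nat}}}
\newcommand{\Li}{\Lambda_{\mathrm{inv}}}
\newcommand{\mn}{\mu_{\mathrm{nat}}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\avg}{avg}

\title{Ulam's method for resonance states of open quantum maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Resonance states of an open quantum map concentrate, in the semiclassical limit, on conditionally invariant measures of the classical map. A chaotic map has many such measures for each decay rate. Ketzmerick, Lorenz and Schmidt proposed a rule for choosing one: divide phase space into cells, and deform Ulam's transition matrix as little as possible, in Kullback--Leibler divergence, until it has the prescribed decay rate. We prove that this rule is exact for any quantized open map that is randomized inside the cells. Almost surely, every sequence of resonance states with a given admissible decay rate converges to the selected measure, the fluctuations are Gaussian, and the minimal divergence gives the distribution of decay rates. This proves a conjecture of Clau\ss\ and Ketzmerick. We also show that the selected measures need not converge as the cells shrink, even for a horseshoe on dyadic square grids. The proposal is therefore false in general for vanishing cell size.
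\end{abstract}

\maketitle

\section{Introduction}

A map $T:X\to X$ preserving a probability measure $m$ is turned into a model of scattering by a \emph{reflectivity} $R:X\to[0,1]$: an orbit passing through $x$ keeps the fraction $R(x)$ of its intensity. The quantum counterpart is a sequence of $N\times N$ contractions, where $N\to\infty$ is the semiclassical limit. Their eigenvalues $z$ are \emph{resonances}, with \emph{decay rate} $\gamma=-\log|z|^2$, and their eigenvectors are \emph{resonance states}. If $R=1$ and $T$ is ergodic, almost all eigenvectors equidistribute with respect to $m$ \cite{BDB,MO}. For open maps, a limit of states with $|z|^2\to\La$ is, apart from effects of discontinuities, conditionally invariant with eigenvalue $\La$ \cite{KNPS,NR}. This says rather little, because a chaotic map with a hole has uncountably many such measures for each $\La\in(0,1)$ \cite{DY}. Nonnenmacher and Rubin \cite{NR} asked which of them occur.

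Ketzmerick, Lorenz and Schmidt \cite{KLS} conjectured an answer based on Ulam's discretization \cite{Ulam}. For a partition $\{A_1,\dots,A_k\}$ of $X$, Ulam's matrix is
\[
L_{ij}=\frac{m(A_i\cap T^{-1}A_j)}{m(A_i)}.
\]
Let $R_{ij}$ be the reflectivity on $A_i\cap T^{-1}A_j$. Among the stochastic matrices $(P_{ij})$ with the same allowed transitions as $L$, and for which $(P_{ij}R_{ij})$ has leading eigenvalue $\La$, they select the one minimizing
\begin{equation}\label{eq:KL}
\sum_{i,j}m(A_i)\,L_{ij}\log\frac{L_{ij}}{P_{ij}}.
\end{equation}
The leading left eigenvector of $(P_{ij}R_{ij})$ then defines a measure on $X$. Their proposal makes two assertions, both supported numerically: the selected measure describes the resonance states, and it converges as the partition is refined. They also derive the rule heuristically for quantum maps that are multiplied by a random unitary matrix inside each cell. For baker maps randomized in this way, the corresponding statement had been conjectured by Clau\ss\ and Ketzmerick \cite[\S4.3]{CK}.

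Our main result, Theorem~\ref{MainThm}, proves the first assertion for locally randomized maps. It applies to any measure-preserving map with irreducible Ulam matrix, any reflectivity, and any quantization obeying a weak form of Egorov's theorem. Holes may be large and need not fit the partition. The conclusion holds for all resonance states, with no exceptional subsequence. It includes the Gaussian fluctuations predicted by the factorization conjecture of \cite{CKuBK}.

Theorem~\ref{thm:fail} disproves the second assertion. For a linear horseshoe on $2^n\times2^n$ grids, the selected measures oscillate with $n$. As a consequence, one classical map has two quantizations, each with a unique semiclassical measure at every decay rate above the classical one, for which these measures differ (Corollary~\ref{cor:two}). We do not determine the resonance states of the standard deterministic quantizations. Nor do we decide whether the selected measures converge on square grids for partial escape, or for typical nonlinear maps.

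Rigorous identifications of semiclassical measures for chaotic open maps have so far concerned the exactly solvable Walsh quantization of the baker map \cite{NR,KNNS}. For closed maps, random quantizations with Gaussian eigenvectors were constructed by Shou \cite{Shou}, and Gaussian eigenvector statistics are known for non-Hermitian matrices with independent entries \cite{DYYY}. With a single cell, our matrices are those of the single ring theorem, whose eigenvalue distribution is known \cite{HL,GKZ,RV}. Our proof uses the variational problem of \cite{CK,KLS}, but it does not assume their random vector model. We show that one eigenvector with the wrong shape would force the presence of a large volume of approximate eigenvectors with the wrong shape, and we exclude this by a first moment estimate. The argument is a regularized relative of the Kac--Rice approach to non-Hermitian eigenvectors \cite{Fyo}.

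The paper is organized as follows. Section~\ref{S:setup} defines open maps, their quantizations and the local randomization. Section~\ref{S:results} describes the Ulam scheme and states the results. Section~\ref{S:ex} treats examples, including the counterexample to convergence. The remaining proofs are in Section~\ref{S:pfs}.

\section{Open maps and their quantizations}\label{S:setup}

Throughout, $X$ is a compact metric space with a Borel probability measure $m$. Integrals are with respect to $m$ unless another measure is shown.

\begin{defn}
An \emph{open map} is a pair $(T,R)$, where $T:X\to X$ preserves $m$ and $R:X\to[0,1]$ is measurable. It has \emph{partial escape} if $R>0$ almost everywhere. A probability measure $\mu$ is \emph{conditionally invariant} with eigenvalue $\La$ if $\int R\,(f\circ T)\,d\mu=\La\int f\,d\mu$ for all bounded measurable $f$.
\end{defn}

\subsection{Symbols and quantum maps}
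We use a weak version of the axioms of \cite{MO,NR}. The dimension $N$ runs through an infinite set of integers. We write $|\psi|$ for the Euclidean norm on $\C^N$, $\|S\|$ for the operator norm, and $\|S\|_2=(N^{-1}\tr S^*S)^{1/2}$.

Fix linear, positive, unital maps $\Op_N$ from $C(X)$ to the $N\times N$ matrices, such that
\[
N^{-1}\tr\Op_N(f)\to\int f,\qquad \|\Op_N(fg)-\Op_N(f)\Op_N(g)\|_2\to0 .
\]
The standard example is anti-Wick quantization on the torus \cite{BDB}. Unit vectors $\psi_N$, given along any subsequence, have \emph{semiclassical measure} $\mu$ if $\langle\psi_N,\Op_N(f)\psi_N\rangle\to\mu(f)$ for all $f\in C(X)$.

A sequence $S_N$, bounded in operator norm, has \emph{symbol} $f\in L^\infty(m)$ if
\[
\limsup_N\|S_N-\Op_N(g)\|_2\le\|f-g\|_{L^2}\qquad\text{for all }g\in C(X).
\]
In that case $N^{-1}\tr S_N\to\int f$. Symbols are compatible with sums, products, adjoints, and continuous functions of Hermitian matrices. Every real $f\in L^\infty$ is the symbol of a Hermitian sequence with spectra in $[\operatorname{ess\,inf}f,\operatorname{ess\,sup}f]$. These facts follow by approximating $f$ in $L^2$ by continuous functions with the same bounds, and using the Weierstrass theorem.

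\begin{defn}\label{def:quant}
A sequence of contractions $B_N$ is a \emph{quantization} of $(T,R)$ if $B_N^*S_NB_N$ has symbol $R\,(f\circ T)$ whenever $S_N$ has symbol $f$.
\end{defn}

It is enough to check this for $S_N=\Op_N(f)$, with $f$ in a dense subset of $L^2$. Thus one may take a unitary quantization of $T$ that satisfies Egorov's theorem away from the discontinuities, and multiply it on the right by a contraction with symbol $\sqrt R$. This covers the usual quantizations of cat maps and baker maps \cite{BDB,DBDE,NR}.

\subsection{Local randomization}
Let $\mc P=\{A_1,\dots,A_k\}$ be a measurable partition with $m_i:=m(A_i)>0$. Choose orthogonal projections $\Pi_1,\dots,\Pi_k$ on $\C^N$ with sum $I$, such that $\Pi_i$ has symbol $1_{A_i}$. For example, one may use spectral projections of a Hermitian sequence with symbol $\sum_i i\,1_{A_i}$. The ranks $N_i$ satisfy $N_i/N\to m_i$.

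\begin{defn}
Let $W_N=\bigoplus_iW_i$, where the $W_i$ are independent Haar unitaries on the ranges of the $\Pi_i$. The \emph{local randomization} of $B_N$ on $\mc P$ is $M_N=W_NB_N$.
\end{defn}

The joint law of the $W_N$ for different $N$ is arbitrary.

\section{Ulam's method for resonance states}\label{S:results}

\subsection{The Ulam scheme}
For an integrable function $f\ge0$, let $L[f]$ be the $k\times k$ matrix
\[
L[f]_{ij}=\frac1{m_i}\int_{A_i\cap T^{-1}A_j}f .
\]
We assume that Ulam's matrix $L[1]$ is irreducible, which is automatic if $T$ is ergodic. Writing $\spr$ for the spectral radius, put
\[
\Ln=\spr L[R],\qquad \Li=1/\spr L[1/R],
\]
with $\Li=0$ if $1/R$ is not integrable. List the spectral radii of the irreducible diagonal blocks of $L[R]$ in decreasing order, with repetitions. The first is $\Ln$. Let $\La_2$ be the second, or $0$ if there is only one block.

\begin{defn}[Admissible eigenvalues]
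A number $\La$ is \emph{admissible} if $\max(\Li,\La_2)<\La\le\Ln$. In that case $\mc C$ denotes the index set of the block with spectral radius $\Ln$, and $Y=\bigcup_{i\in\mc C}A_i$.
\end{defn}

For partial escape, $L[R]$ is irreducible and the admissible set is $(\Li,\Ln]$. Up to one endpoint, this is the whole range considered in \cite{KLS}. For maps with holes, the condition $\La>\La_2$ says that only one block can produce the eigenvalue $\La$.

A \emph{profile} is a measurable function $P>0$ with $\int_{A_i}P\le m_i$ for all $i$. Its \emph{divergence} is
\[
\mc D(P)=-\int\log P .
\]
If $P$ has mean one on each cell and is constant on each $A_i\cap T^{-1}A_j$, then $\mc D(P)$ is \eqref{eq:KL} for the stochastic matrix $L[P]$.

\begin{lem}\label{lem:var}
Let $\La$ be admissible. Up to null sets, there is a unique profile $P_\La$ that minimizes $\mc D(P)$ subject to $\spr L[PR]\le\La$. It is bounded above and away from zero, and has mean one on each cell. The leading eigenvalue of $L[P_\La R]$ is $\La$, and it is simple. If $R$ is constant on each $A_i\cap T^{-1}A_j$, then so is $P_\La$. The minimum $d_\La=\mc D(P_\La)$ is a strictly convex function of $-\log\La$.
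\end{lem}

The proof is in \S\ref{subS:var}. Let $Q$ be the non-negative left eigenvector of $L[P_\La R]$ for $\La$, with $\sum_iQ_i=1$. The \emph{selected measure} is
\[
\mu_\La=h_\La\,m,\qquad h_\La=P_\La\,Q_i/m_i\quad\text{on }A_i .
\]
When $R$ is constant on the sets $A_i\cap T^{-1}A_j$, this is the measure of \cite{KLS}.

\subsection{Statement of the main result}

\begin{thm}\label{MainThm}
Let $M_N$ be the local randomization on $\mc P$ of a quantization of $(T,R)$, and let $z_1,\dots,z_N$ be its eigenvalues.
\begin{enumerate}[(I)]
\item Almost surely, for every admissible $\La$,
\[
\frac1N\sum_{j=1}^N\log^+\frac{|z_j|^2}{\La}\longrightarrow d_\La .
\]
Moreover, every open interval that meets the admissible set contains a positive proportion of the numbers $|z_j|^2$ for all large $N$.
\item Let $\La$ be admissible and $\ep>0$. Let $S_N\ge0$ have symbol $h_\La$, and let $g_N$ be a circularly symmetric complex Gaussian vector with covariance $S_N/N$. Let $F_N:\C^N\to\mathbb R$ be deterministic and $1$-Lipschitz. There are $\beta,c>0$ such that, for large $N$, the following holds with probability at least $1-e^{-cN}$. Every unit vector $\psi$ for which $|(M_N-z)\psi|\le\beta$ for some $z$ with $\big||z|-\sqrt\La\big|\le\beta$ satisfies
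\[
|F_N(\psi)-\E F_N(g_N)|\le\ep .
\]
\item Almost surely, for every admissible $\La$, every sequence of unit eigenvectors of $M_N$ whose eigenvalues satisfy $|z|^2\to\La$ has semiclassical measure $\mu_\La$.
\end{enumerate}
\end{thm}

The proof is in \S\ref{subS:main}.

\begin{rmk}
Let $(e_j)$ be any deterministic orthonormal basis and let $\varphi_j:\C\to\mathbb R$ be $1$-Lipschitz. Then (II) applies to $F_N(\psi)=N^{-1}\sum_j\varphi_j(\sqrt N\langle e_j,\psi\rangle)$. So the rescaled coordinates of each resonance state have the empirical statistics of complex Gaussians with variances $\langle e_j,S_Ne_j\rangle$. This is the factorization into a classical density and universal fluctuations proposed in \cite{CKuBK}.
\end{rmk}

The second result concerns refinement of the partition.

\begin{thm}\label{thm:fail}
Let $T$ be the baker map of the torus with eight equal branches. Let $R=1$ on the vertical strips over $[\frac18,\frac28)$ and $[\frac38,\frac48)$, and $R=0$ elsewhere. Fix $0<\La<\frac14$. For $n\ge1$, $\La$ is admissible for the square grids of side $8^{-n}$ and of side $\frac12 8^{-n}$. Along each of these two sequences of grids the selected measures converge weakly. The two limits give the right half of the torus the masses
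\[
\tfrac23(1-\La)\qquad\text{and}\qquad\frac{1-\La}{1+2\La},
\]
respectively. In particular, the selected measures of the dyadic square grids do not converge.
\end{thm}

The trapped set of this map is a horseshoe contained in $[\frac17,\frac37]^2$, at positive distance from all discontinuities. The proof is in \S\ref{subS:baker}.

\section{Examples}\label{S:ex}

We begin with partial escape, and then solve the variational problem for baker maps with holes. The minimizer is recognized by the following criterion, proved in \S\ref{subS:var}. It consists of the Lagrange equations of \cite{KLS}. From now on, a vector indexed by cells is identified with the corresponding step function.

\begin{lem}\label{lem:eq}
Let $\La$ be admissible. There are $\theta\in[0,1)^k$ and $w^*\in(0,\infty)^{\mc C}$ with the following properties. The vector $\theta$ vanishes off $\mc C$, and is either positive on $\mc C$ or identically zero. The function $P_*$ defined by
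\begin{equation}\label{eq:Pstar}
\frac1{P_*}=1-\theta+\frac{R\,(\theta w^*)\circ T}{\La w^*}\quad\text{on }Y,\qquad P_*=1\quad\text{off }Y,
\end{equation}
where $\theta w^*$ is extended by zero, satisfies
\begin{equation}\label{eq:KLS}
\int_{A_i}P_*=m_i,\qquad\int_{Y\cap T^{-1}A_i}\frac{RP_*}{w^*}=\frac{\La m_i}{w_i^*}\qquad(i\in\mc C).
\end{equation}
For any pair with these properties, $P_*=P_\La$.
\end{lem}

\subsection{Partial escape}
For a single cell, $M_N$ is a Haar unitary times a deterministic matrix. Here $\Ln=\int R$ and $\Li=(\int R^{-1})^{-1}$. For $\Li<\La<\Ln$, the resonance states have the limiting density
\[
h_\La=\frac{1}{1-\theta+\theta R/\La},
\]
where $\theta\in(0,1)$ is determined by $\int h_\La=1$.

The model of \cite{CK} is a baker map with equal branches, partitioned into cylinder sets, with a constant value $R_i>0$ of the reflectivity on each cell. Its matrix is $B_NW_N$, and we take the blocks of $W_N$ to be independent. If $\psi$ is an eigenvector of $B_NW_N$ with eigenvalue $z\ne0$, then $\varphi=W_N\psi$ is an eigenvector of $M_N$, and $\psi=z^{-1}B_N\varphi$. Apply (II) to $F_N(\varphi)=|\Op_N(f)^{1/2}B_N\varphi|$ with $0\le f\le1$. It shows that the states $\psi$ with $|z|^2\to\La$ almost surely have semiclassical measure $\mu'=\La^{-1}T_*(R\mu_\La)$. This measure satisfies
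\[
\frac{\mu'(A_j\cap TA_i)}{\mu'(A_j)}=\frac{R_iQ_i}{\La Q_j}\,L[P_\La]_{ij}.
\]
The same formula matches positive stochastic matrices on the allowed transitions, with leading eigenvalue $\La$ after multiplication by $R$, with the positive measures allowed in \cite{CK}. Their measure maximizes the product of the left side over all allowed transitions. The factors $Q_i/Q_j$ cancel in this product, since each cell has as many predecessors as successors. So the maximizer is $\mu'$, which proves the conjecture of \cite[\S4.3]{CK} for $\Li<\La\le\Ln$.

\subsection{Baker maps with holes}\label{subS:baker}
Let $T$ be the baker map with $D$ vertical strips, of widths $\ell_0,\dots,\ell_{D-1}$. We identify it with the shift $(Tx)_j=x_{j+1}$ on $\{0,\dots,D-1\}^{\mathbb Z}$, where $m$ is the Bernoulli measure with weights $\ell_a$. The digits $x_0,x_1,\dots$ give the horizontal coordinate.

Let $\mc A$ be a proper subset of the alphabet with at least two elements, and let $R$ be the indicator of $\{x_0\in\mc A\}$. Let $\mc E\supset\mc A$ be an initial segment of the alphabet, possibly all of it. Put
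\[
\rho=\sum_{a\in\mc A}\ell_a,\qquad\lambda=\sum_{a\in\mc E}\ell_a .
\]
For $n\ge1$, the partition $\mc P_n^{\mc E}$ records the digits $x_{-n},\dots,x_{n-1}$, whether $x_n\in\mc E$, and whether $x_{-n-1}\in\mc E$. Its cells are rectangles whose diameters tend to zero.

Let $\mn$ be the product measure under which the digits $x_j$, $j\ge0$, have weights $\ell_a$, and the digits $x_j$, $j<0$, have weights $\ell_a/\rho$ on $\mc A$. Define
\[
t(x)=\max\{j\ge0:\ x_0,\dots,x_{j-1}\in\mc A,\ x_j\in\mc E\},
\]
with $t(x)=-1$ if $x_0\notin\mc E$. The set $\{t\ge j\}$ has measure $\lambda\rho^j$ for $j\ge0$, under both $m$ and $\mn$. For $0<\La\le\rho$, put
\begin{equation}\label{eq:muE}
\mu_\La^{\mc E}=\Big(\frac{(1-\lambda)\rho}{\La}+\frac{\lambda(1-\rho)}{1-\La}\Big)^{-1}\Big(\frac\La\rho\Big)^{t}\mn .
\end{equation}
This is a probability measure. It is conditionally invariant with eigenvalue $\La$, because $\mn$ is conditionally invariant with eigenvalue $\rho$, and $t=t\circ T+1$ on $\{x_0\in\mc A\}$. Measures of this form were proposed as approximations to resonance states in \cite{CKoBK}.

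\begin{lem}\label{lem:baker}
For the partition $\mc P_n^{\mc E}$, the admissible set is $(0,\rho]$, and the selected measure agrees with $\mu_\La^{\mc E}$ on every cell. Moreover,
\[
d_\La=\lambda^2\rho^{2n}\Big(\rho\log\frac\rho\La+(1-\rho)\log\frac{1-\rho}{1-\La}\Big).
\]
\end{lem}

\begin{proof}
A transition of $L[R]$ requires $x_0\in\mc A$ and shifts the recorded digits. Along a cycle of transitions, each recorded digit passes through position $0$, and the two extra bits are determined by digits recorded in the neighbouring cells. Hence all cycles lie in
\[
Y=\{x_{-n-1}\in\mc E,\quad x_{-n},\dots,x_{n-1}\in\mc A,\quad x_n\in\mc E\}.
\]
The cells of $Y$ form the de Bruijn graph on $\mc A^{2n}$, which is irreducible. A point of $Y$ stays in $Y$ exactly when $x_n\in\mc A$ and $x_{n+1}\in\mc E$. This has conditional probability $(\rho/\lambda)\lambda=\rho$ in each cell. The same computation for the past digits gives, for every cell $A_i\subset Y$,
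\[
m(A_i\cap T^{-1}Y)=\rho m_i=m(Y\cap T^{-1}A_i).
\]
Thus $\Ln=\rho$ and $\La_2=\Li=0$.

Take $w^*=1$ and $\theta=(\rho-\La)/(1-\La)$ on $Y$. Then \eqref{eq:Pstar} gives
\[
P_*=\frac\La\rho\quad\text{on }Y\cap T^{-1}Y,\qquad P_*=\frac{1-\La}{1-\rho}\quad\text{on }Y\setminus T^{-1}Y,
\]
and \eqref{eq:KLS} holds. So $P_*=P_\La$. The formula for $d_\La$ follows, since $m(Y)=\lambda^2\rho^{2n}$.

Write $\mu=\mu_\La^{\mc E}$. We claim that $\mu(A_i\cap T^{-1}A_j)=\mu(A_i)L[P_\La]_{ij}$, and may assume $\mu(A_i)>0$. Inside $A_i$, the next cell depends only on $x_n$ and $x_{n+1}$, and the digits of non-negative index have the same conditional law under $\mn$ as under $m$. If $A_i\not\subset Y$, then $t<n$ on $A_i$, so $t$ is constant there, while $P_\La=1$. The claim follows in this case. If $A_i\subset Y$, the weight $(\La/\rho)^{t-n}$ equals $1$ on each transition that leaves $Y$. On each transition that stays in $Y$, its mean is
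\[
\sum_{j\ge0}(1-\rho)\rho^j\Big(\frac\La\rho\Big)^{j+1}=\frac\La\rho\cdot\frac{1-\rho}{1-\La}.
\]
This is the ratio of the two values of $P_\La$, and the claim follows again.

Since $R$ is constant on cells, conditional invariance of $\mu$ now says that $(\mu(A_i))_i$ is a left eigenvector of $L[P_\La R]$ for $\La$. This eigenvalue is simple, so $\mu(A_i)=Q_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Take $D=8$, $\ell_a=\frac18$ and $\mc A=\{1,3\}$, so that $\rho=\frac14$. If $\mc E$ is the whole alphabet, $\mc P_n^{\mc E}$ is the grid of side $8^{-n}$. If $\mc E=\{0,1,2,3\}$, it is the grid of side $\frac128^{-n}$. By Lemma~\ref{lem:baker}, the selected measures converge weakly to $\mu_\La^{\mc E}$ in each case.

The right half of the torus is $\{x_0\ge4\}$. In the first case $\lambda=1$ and $t=0$ on this set, so \eqref{eq:muE} gives it mass $\frac12(1-\La)/(1-\rho)=\frac23(1-\La)$. In the second case $\lambda=\frac12$ and $t=-1$ on this set, so its mass is
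\[
\frac1{8\La}\Big(\frac1{8\La}+\frac3{8(1-\La)}\Big)^{-1}=\frac{1-\La}{1+2\La}.
\]
These numbers agree only at $\La=\frac14$.
\end{proof}

\begin{rmk}
The widths in Lemma~\ref{lem:baker} are arbitrary, so the dependence on the partition is not caused by constant expansion. Also, differentiating the convex functions in Theorem~\ref{MainThm}(I) shows that the proportion of resonances with $|z|^2>\La$ tends to $\lambda^2\rho^{2n}(\rho-\La)/(1-\La)$. Up to the factor $m(Y)$, this is the law of a truncated Haar unitary \cite{ZS}.
\end{rmk}

\begin{cor}\label{cor:two}
Let $B_N$ be any quantization of the baker map with holes, and fix $\mc E$. There is a sequence $n(N)\to\infty$ such that the local randomization $M_N$ on $\mc P_{n(N)}^{\mc E}$ has the following properties.
\begin{enumerate}
\item $M_N$ is again a quantization of $(T,R)$, in the sense of Definition~\ref{def:quant}.
\item Almost surely, for each $\La\in(0,\rho)$, there are eigenvalues with $|z|^2\to\La$, and all corresponding sequences of unit eigenvectors have semiclassical measure $\mu_\La^{\mc E}$.
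\end{enumerate}
\end{cor}

\begin{proof}
Let $(f_l)$ be dense in $C(X)$, and let $\delta_{n,l}$ be $1/n$ plus the largest oscillation of $f_l$ on a cell of $\mc P_n^{\mc E}$. Fix $n$ and randomize on $\mc P_n^{\mc E}$. We use Theorem~\ref{MainThm}(I),(III), Lemma~\ref{lem:baker}, the weak continuity of $\La\mapsto\mu^{\mc E}_\La$, and compactness of $[1/n,\rho]$. They give an integer $K_n$ such that, with probability at least $1-2^{-n}$, the following hold for all $N\ge K_n$ and $l\le n$:
\begin{itemize}
\item every point of $[1/n,\rho]$ is within $1/n$ of some $|z_j|^2$;
\item every unit eigenvector with $|z|^2\in[1/n,\rho]$ satisfies $|\langle\psi,\Op_N(f_l)\psi\rangle-\mu^{\mc E}_{|z|^2}(f_l)|\le\delta_{n,l}$.
\end{itemize}
Enlarge $K_n$ so that it increases with $n$, and so that, for $N\ge K_n$ and $l\le n$, $\Op_N(f_l)$ is within $\delta_{n,l}$ in $\|\cdot\|_2$ of a linear combination of the $\Pi_i$. Put $n(N)=n$ for $K_n\le N<K_{n+1}$. The Borel--Cantelli lemma gives (2). Since $W_N$ commutes with the $\Pi_i$, the sequence $W_N^*\Op_N(f_l)W_N$ has symbol $f_l$, which gives (1).
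\end{proof}

\section{Proofs}\label{S:pfs}

Fix an admissible $\La$.

\subsection{Proof of Lemmas~\ref{lem:var} and~\ref{lem:eq}}\label{subS:var}

\subsubsection*{Existence of a solution}
If $\La=\Ln$, take $\theta=0$ and $w_i^*=m_i/Q_i$, where $Q$ is a left Perron vector of the $\mc C$-block of $L[R]$. Now let $\La<\Ln$.

For $Q\in(0,\infty)^{\mc C}$, let $H(Q)$ be the supremum of $\int_Y\log q$ over positive functions $q$ on $Y$ with $q$ and $\log q$ integrable and
\begin{equation}\label{eq:feas}
\int_{A_i}q\le Q_i,\qquad\int_{Y\cap T^{-1}A_i}Rq\le\La Q_i\qquad(i\in\mc C).
\end{equation}
The function $H$ is finite and concave, hence continuous. The difference
\[
H(Q)-\sum_{i\in\mc C}m_i\log(Q_i/m_i)
\]
is invariant under scaling of $Q$. It is the supremum of $\int_Y\log P$, where $P=qm_i/Q_i$ on $A_i$.

This difference tends to $-\infty$ as $\max_iQ_i/\min_iQ_i\to\infty$. Indeed, by irreducibility, along a subsequence $Q_j/Q_i\to0$ for some $i,j\in\mc C$ with $L[R]_{ij}>0$. Choose a set $E\subset A_i\cap T^{-1}A_j$ of positive measure on which $R$ is bounded away from zero. Then \eqref{eq:feas} forces $\int_EP\to0$ uniformly in $q$, while $\int_YP\le1$. Jensen's inequality on $E$ proves the assertion.

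The difference therefore has a maximizer $Q^*$. Put $w_i^*=m_i/Q_i^*$. For every $Q$,
\[
H(Q)\le H(Q^*)+\sum_im_i\log(Q_i/Q_i^*)\le H(Q^*)+\sum_iw_i^*(Q_i-Q_i^*).
\]
So the concave functional $\int_Y\log q-\sum_iw_i^*Q_i$ has supremum $H(Q^*)-m(Y)$ over the pairs $(q,Q)$ satisfying \eqref{eq:feas}. There are finitely many linear constraints, and they can be satisfied strictly. By the Lagrange multiplier theorem for convex programs \cite[\S8.3]{Lue}, there are $a_i,b_i\ge0$, $i\in\mc C$, such that the same number is the unconstrained supremum of
\begin{equation}\label{eq:Lag}
\int_Y(\log q-\phi q)+\sum_i(a_i+b_i-w_i^*)Q_i,\qquad\phi=a+R\,(b\circ T)/\La .
\end{equation}
Here $b$ is extended by zero off $Y$.

Let $q_n$ be a maximizing sequence for $H(Q^*)$. Then $(q_n,Q^*)$ is maximizing for \eqref{eq:Lag}. Since \eqref{eq:Lag} is affine in $Q$ and $Q^*$ is an interior point, $a+b=w^*$. Since the supremum is finite, $\log\phi$ is integrable, and
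\[
\int_Y\big(\phi q_n-1-\log(\phi q_n)\big)\to0 .
\]
Thus $q_n\to q_*:=1/\phi$ in measure, and $(q_*,Q^*)$ satisfies \eqref{eq:feas} by Fatou's lemma. Now $\int_Y\phi q_*=m(Y)=\sum_i(a_i+b_i)Q_i^*$. Hence the first inequality in \eqref{eq:feas} is an equality when $a_i>0$, and the second when $b_i>0$.

On $Y$, put $p=1-aq_*=q_*R\,(b\circ T)/\La$, so that $0\le p\le1$. The equalities just found give
\begin{equation}\label{eq:flow}
\int_{A_i}p=b_iQ_i^*=\int_{Y\cap T^{-1}A_i}p\qquad(i\in\mc C).
\end{equation}

Suppose $b_i=0$. Then $p=0$ on $A_i$, so $b_j=0$ whenever $L[R]_{ij}>0$. By irreducibility $b=0$, and $q_*=1/w^*$. Then \eqref{eq:feas} says that $Q^*L[R]\le\La Q^*$ on $\mc C$, which contradicts $\La<\Ln$.

Suppose $a_i=0$. Then $b_iQ_i^*=m_i=m(T^{-1}A_i)$. By \eqref{eq:flow}, up to null sets, $T^{-1}A_i\subset Y$ and $p=1$ on $T^{-1}A_i$. So $j\in\mc C$ and $a_j=0$ whenever $L[1]_{ji}>0$. As $L[1]$ is irreducible, $Y=X$ and $a=0$, and so $q_*=\La/(R\,w^*\circ T)$. Then \eqref{eq:feas} says that $1/R$ is integrable and $\La L[1/R]v\le v$ for $v_i=1/w_i^*$. This contradicts $\La>\Li$.

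Thus all $a_i$ and $b_i$ are positive. Taking $\theta=b/w^*$ and $P_*=w^*q_*$ on $Y$ gives \eqref{eq:Pstar} and \eqref{eq:KLS}.

\subsubsection*{A family of comparison functions}
Fix any pair $(\theta,w^*)$ as in Lemma~\ref{lem:eq}, and put $d=\mc D(P_*)$. For $w\in(0,\infty)^k$, define on all of $X$
\[
\frac1{P_w}=1-\theta+\frac{R\,(\theta w)\circ T}{\La w},\qquad\Phi(w)=-\int\log P_w,\qquad\Phi_Y(w)=-\int_Y\log P_w .
\]
The $P_w$ are bounded above uniformly in $w$, and $P_w\le1$ off $Y$. On $Y$ they depend only on $w|_{\mc C}$. We claim:
\begin{enumerate}[(a)]
\item $\Phi\ge\Phi_Y\ge d$. If $\theta\ne0$, then $\Phi_Y(w)=d$ exactly when $w|_{\mc C}$ is proportional to $w^*$.
\item If $\Phi(w_n)\to d$, then $P_{w_n}\to P_*$ in $L^1$.
\end{enumerate}
If $\theta=0$, then $P_w=P_*=1$ and there is nothing to prove. Otherwise let $p=1-(1-\theta)P_*$ on $Y$. Then $0\le p<1$, and $p>0$ exactly where $R>0$ and $Tx\in Y$. By \eqref{eq:KLS},
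\[
\int_{A_i}p=\theta_im_i=\int_{Y\cap T^{-1}A_i}p\qquad(i\in\mc C).
\]
Let $u=\log(w/w^*)$ on $Y$ and $u=0$ elsewhere, and put $s=u\circ T-u$. The last display gives $\int_Yps=0$. Also $P_*/P_w=1-p+pe^s$ on $Y$. Therefore
\[
\Phi_Y(w)-d=\int_Y\big(\log(1-p+pe^s)-ps\big).
\]
Where $p>0$, the integrand is a strictly convex non-negative function of $s$ that vanishes only at $s=0$. The function $s$ is constant on each $A_i\cap T^{-1}A_j$, and the $\mc C$-block is irreducible. This proves (a). It also shows that $\Phi(w_n)\to d$ forces $P_{w_n}\to P_*$ uniformly on $Y$. Off $Y$ we have $0\le1-P_w\le-\log P_w$, and (b) follows.

\subsubsection*{Optimality and uniqueness}
By \eqref{eq:KLS}, the $\mc C$-block of $L[P_*R]$ has the positive left eigenvector $(m_i/w_i^*)$ with eigenvalue $\La$. The other diagonal blocks are those of $L[R]$, with spectral radii at most $\La_2<\La$. So $\La$ is the leading eigenvalue of $L[P_*R]$, and it is simple.

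Let $P$ be a profile with $\spr L[PR]\le\La$ and $\mc D(P)<\infty$. Let $Q$ be a left Perron vector of the $\mc C$-block of $L[PR]$, and take $w_i=m_i/Q_i$ on $\mc C$. Then
\[
\int_Y\frac P{P_w}=\sum_{i\in\mc C}(1-\theta_i)\int_{A_i}P+\frac1\La\sum_{i,j\in\mc C}\theta_jw_jQ_iL[PR]_{ij}\le m(Y).
\]
By Jensen's inequality, $-\int_Y\log P\ge\Phi_Y(w)\ge d$ and $-\int_{X\setminus Y}\log P\ge0$. Equality throughout forces $P=P_w=P_*$ on $Y$ and $P=1$ off $Y$. Hence $P_*=P_\La$ and $d=d_\La$. The boundedness and constancy assertions are visible in \eqref{eq:Pstar}.

Finally, let $\La'\ne\La''$ be admissible and $0<\alpha<1$. Put $P=P_{\La'}^\alpha P_{\La''}^{1-\alpha}$. By H\"older's inequality, applied on cells and to the entries of powers of $L[PR]$, this is a profile with $\spr L[PR]\le(\La')^\alpha(\La'')^{1-\alpha}$; this is Kingman's argument \cite{Kin}. Its divergence is $\alpha d_{\La'}+(1-\alpha)d_{\La''}$. Since $P_{\La'}\ne P_{\La''}$, its mean is less than one on some cell, so it is not a minimizer. This proves strict convexity. \qed

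\subsection{Auxiliary lemmas}
We keep $\theta$, $d$, $P_w$ and $\Phi$ from \S\ref{subS:var}, and drop the index $N$ from matrices. A vector $w$ indexed by cells also denotes the matrix $\sum_iw_i\Pi_i$. Fix $z$ with $|z|^2=\La$, and put $Z=M-z$. The law of $Z^*Z$ does not depend on $\arg z$.

For $w\in(0,\infty)^k$, define
\[
\Gamma(w)=\La(1-\theta)w+B^*\theta wB,\qquad\Phi_N(w)=\frac1N\log\det\Gamma(w)-\sum_i\frac{N_i}N\log(\La w_i).
\]
The symbol of $\Gamma(w)^{-1}$ is
\[
q_w=P_w/(\La w),
\]
and $\Phi_N(w)\to\Phi(w)$. Let $\mc G_w$ be the complex Gaussian law with covariance $\Gamma(w)^{-1}/N$.

\begin{lem}\label{lem:stab}
For every $\ep>0$ there is $\delta\in(0,1)$ with the following property. Suppose that $w_i\ge m_i/5$ for all $i$, that $\Phi(w)\le d+\delta$, and that
\begin{equation}\label{eq:sc}
\Big|\int q_w-1\Big|\le\delta,\qquad\Big|\int_{T^{-1}A_i}Rq_w-\La\int_{A_i}q_w\Big|\le\delta\quad\text{for all }i .
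\end{equation}
Then $\|\sqrt{q_w}-\sqrt{h_\La}\|_{L^2}\le\ep$.
\end{lem}

\begin{proof}
Let $w_n$ satisfy the hypotheses with $\delta_n\to0$. By (a) and (b), $P_{w_n}\to P_\La$ in $L^1$. Pass to a subsequence along which the bounded numbers $m_i/(\La w_{n,i})$ converge to $\tilde Q_i$. Then $q_{w_n}\to P_\La\tilde Q_i/m_i$ in $L^1(A_i)$. By \eqref{eq:sc}, $\sum_i\tilde Q_i=1$ and $\tilde QL[P_\La R]=\La\tilde Q$. As $\La$ is simple, the limit is $h_\La$. Finally, $\|\sqrt q-\sqrt h\|_{L^2}^2\le\|q-h\|_{L^1}$.
\end{proof}

We measure the set of approximate eigenvectors with the random measure
\[
\nu_r(d\psi)=(\pi\sigma)^{-N}e^{-|Z\psi|^2/\sigma}\,d\psi,\qquad\sigma=r^2/N,\quad0<r\le1 .
\]
The next two lemmas bound it from below and from above.

\begin{lem}\label{lem:ball}
Let $\eta>0$ and $\psi_0\in\C^N$. The closed ball of radius $2r/\eta$ about $\psi_0$ has $\nu_r$-measure at least
\[
\tfrac34\,e^{-N|Z\psi_0|^2/r^2}\det(\eta^2+Z^*Z)^{-1}.
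\]
\end{lem}

\begin{proof}
Write $\psi=\psi_0+\xi$ and average over $\pm\xi$. This shows that the measure is at least
\[
e^{-|Z\psi_0|^2/\sigma}(\pi\sigma)^{-N}\int_{|\xi|\le2r/\eta}e^{-\langle\xi,(\eta^2+Z^*Z)\xi\rangle/\sigma}\,d\xi .
\]
Over all of $\C^N$, the integral equals $(\pi\sigma)^N\det(\eta^2+Z^*Z)^{-1}$. The corresponding Gaussian law has $\E|\xi|^2\le r^2/\eta^2$, so it gives the ball probability at least $\frac34$.
\end{proof}

\begin{lem}\label{lem:dom}
Let $r=r_N$ satisfy $\log r=o(N)$, and put $\Omega_r=\prod_i[m_i/5,\,3/r^2]$. Uniformly over deterministic Borel sets $\mc B\subset\{|\psi|\le2\}$,
\[
\E\,\nu_r(\mc B)\le e^{o(N)}\La^{-N}\sup_{w\in\Omega_r}e^{-N\Phi_N(w)}\,\mc G_w(\mc B).
\]
\end{lem}

\begin{proof}
Let $V$ be a Haar unitary on $\C^n$ with $n\ge2$. For $x,y\in\C^n$ and $\tau=\max(|x|^2,|y|^2,n\sigma/3)$, we have
\begin{equation}\label{eq:sphere}
\E e^{-|Vx-y|^2/\sigma}\le(n-1)!\,(\sigma/\tau)^{n-1}.
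\end{equation}
If $\tau=n\sigma/3$, the right side is at least one. Otherwise we may assume $\tau=|x|^2$, by symmetry. The first $n-1$ coordinates of $Vx$ are uniformly distributed on a ball in $\C^{n-1}$, with density $(n-1)!/(\pi\tau)^{n-1}$. Discarding the last coordinate and integrating gives \eqref{eq:sphere}.

For $|\psi|\le2$, put
\[
\tau_i=\max\big(|\Pi_iB\psi|^2,\ \La|\Pi_i\psi|^2,\ N_i\sigma/3\big)\le4,\qquad v_i=\frac{N_i}{N\tau_i}.
\]
Apply \eqref{eq:sphere} to each block, and use $(n-1)!\le e(n/e)^n$. The density of $\E\nu_r$ at $\psi$ is then at most
\[
(4e/\sigma)^k\,(N/\pi)^Ne^{-N}\prod_iv_i^{N_i}.
\]
Round each $v_i$ down to the nearest number $w_i\in e^{\mathbb Z/N}$. For large $N$ we have $w\in\Omega_r$, and only $e^{o(N)}$ vectors $w$ arise. Also $\prod_iv_i^{N_i}\le e\prod_iw_i^{N_i}$, and
\[
\langle\psi,\Gamma(w)\psi\rangle\le\sum_iw_i\tau_i\le1 .
\]
So the density is at most
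\[
e\,(4e/\sigma)^k\prod_iw_i^{N_i}\cdot(N/\pi)^Ne^{-N\langle\psi,\Gamma(w)\psi\rangle}.
\]
This is $e(4e/\sigma)^k\La^{-N}e^{-N\Phi_N(w)}$ times the density of $\mc G_w$. Integrate over $\mc B$ and sum over $w$.
\end{proof}

The next lemma combines the classical computation of second moments of determinants by Schur orthogonality (see \cite{FK}) with a bound on coefficients of the kind used in Gurvits's theory of capacity \cite{Gur}.

\begin{lem}\label{lem:det}
For every $\kappa>0$ there is $\eta\in(0,1)$ such that, for large $N$,
\[
\E\det(\eta^2+Z^*Z)\le\La^Ne^{N(d+\kappa)}.
\]
\end{lem}

\begin{proof}
Let $G_1,G_2$ be fixed matrices. By the Cauchy--Binet formula, $\det(G_1^*bG_1+G_2^*aG_2)$ is a polynomial in the variables $a_i,b_i$ with non-negative coefficients. For $l=(l_i)$ with $0\le l_i\le N_i$, let $c_l$ be its coefficient of $\prod_ib_i^{l_i}a_i^{N_i-l_i}$. Then
\begin{equation}\label{eq:CB}
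\E|\det(WG_1+G_2)|^2=\sum_lc_l\prod_i\binom{N_i}{l_i}^{-1}.
\end{equation}
To see this, work in a basis adapted to the blocks and expand the determinant of $\begin{pmatrix}W&I\end{pmatrix}\binom{G_1}{G_2}$ by Cauchy--Binet. The term using the rows $J_1$ of $G_1$ and the rows $J_2$ of $G_2$ contains, up to sign, the minor of $W$ with rows $J_2^c$ and columns $J_1$. This minor vanishes unless $J_2^c$ and $J_1$ meet each block in the same number $l_i$ of indices. The remaining minors are matrix entries of the representations $\bigotimes_i\bigwedge^{l_i}\C^{N_i}$, which are irreducible and pairwise inequivalent. Schur orthogonality gives \eqref{eq:CB}.

First apply \eqref{eq:CB} with a single block, an independent $N\times N$ Haar unitary $V$, $G_1=\sqrt\eta I$ and $G_2=Z$. Let $e_j$ be the $j$th elementary symmetric function of the eigenvalues of $Z^*Z$. Since $\binom Nl\eta^l\le(1+\eta)^N$,
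\[
\det(\eta^2+Z^*Z)=\sum_l\eta^{2l}e_{N-l}\le(1+\eta)^N\sum_l\binom Nl^{-1}\eta^le_{N-l}=(1+\eta)^N\,\E_V|\det(Z+\sqrt\eta V)|^2 .
\]
The matrix $Z+\sqrt\eta V$ has the same law as $WB'-z$, where $B'=B+\sqrt\eta V$. Condition on $V$ and apply \eqref{eq:CB} with $G_1=B'$ and $G_2=-z$. There are at most $(N+1)^k$ terms, and we bound each of them.

Let $\La'>\La$. The row vector
\[
Q'=\sum_{j\ge0}(\La')^{-j}(1,\dots,1)\,L[P_\La R]^j
\]
is positive and satisfies $Q'L[P_\La R]\le\La'Q'$. Put $w_i=m_i/Q_i'$. Given $l$, take $\alpha_i=l_i/N_i$, $b=\alpha w$ and $a=(1-\alpha)w$. A binomial distribution has mass at least $1/(N_i+1)$ at its mode, so $\binom{N_i}{l_i}\alpha_i^{l_i}(1-\alpha_i)^{N_i-l_i}\ge1/(N+1)$. Hence
\begin{equation}\label{eq:term}
c_l\prod_i\binom{N_i}{l_i}^{-1}\le(N+1)^k\,\frac{\det(B'^*bB'+\La a)}{\prod_iw_i^{N_i}}.
\end{equation}

Let $S$ have symbol $P_\La/w$, with spectrum in a fixed compact subset of $(0,\infty)$. Then
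\[
N^{-1}\tr S\Pi_i\to Q_i',\qquad N^{-1}\tr SB^*\Pi_iB\to(Q'L[P_\La R])_i\le\La'Q_i' .
\]
Since $\sum_iw_iQ_i'=1$, it follows that
\[
N^{-1}\tr S(B'^*bB'+\La a)\le\La'+C\sqrt\eta+o(1),
\]
uniformly in $l$ and $V$, where $C$ depends on $\La'$ but not on $\eta$. By the arithmetic--geometric mean inequality, the determinant in \eqref{eq:term} is at most $(\La'+C\sqrt\eta+o(1))^N/\det S$. Finally,
\[
\frac1N\log\Big(\det S\prod_iw_i^{N_i}\Big)\to\int\log P_\La=-d .
\]
Choose $\La'$ close to $\La$, and then $\eta$ small.
\end{proof}

The last two lemmas are needed only for the eigenvalues.

\begin{lem}\label{lem:inf}
$\liminf_N\inf_{w\in(0,\infty)^k}\Phi_N(w)\ge d$.
\end{lem}

\begin{proof}
If $\theta=0$, then $\Phi_N=0=d$. Otherwise put $a=\La(1-\theta)w$, $b=\theta w$, $\Pi_Y=\sum_{i\in\mc C}\Pi_i$, and $G=b^{1/2}B\Pi_Ya^{-1/2}$. Then
\[
\det\Gamma(w)=\det a\,\det(I+b^{1/2}Ba^{-1}B^*b^{1/2})\ge\det a\,\det(I+GG^*),
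\]
and so
\[
\Phi_N(w)\ge\Psi_N(w):=\sum_i\frac{N_i}N\log(1-\theta_i)+\frac1N\log\det(I+G^*G).
\]
The last determinant is the sum of the squared moduli of all minors of $G$. It is therefore a non-negative combination of Laurent monomials of degree zero in $w|_{\mc C}$. Thus $\Psi_N$ is a convex function of $\log w|_{\mc C}$ modulo constants. The symbol of $G^*G$ is $1_YR\,(b\circ T)/a$, so $\Psi_N\to\Phi_Y$ pointwise, and by convexity locally uniformly.

By (a), $\Phi_Y$ has a unique minimizer, with value $d$. For large $N$, the values of $\Psi_N$ on the unit sphere about this point exceed its value at the centre. By convexity its infimum is attained inside the sphere, and hence tends to $d$.
\end{proof}

\begin{lem}\label{lem:smin}
There are $C>0$ and $c\in(0,1)$ such that, for large $N$, the least singular value satisfies $\mathbb P(s_{\min}(Z)\le t)\le N^Ct^c$ for all $t>0$.
\end{lem}

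\begin{proof}
Rudelson and Vershynin \cite[Theorem~1.1]{RV} proved that $\mathbb P(s_{\min}(G+V)\le t)\le n^Ct^c$ for every fixed $n\times n$ matrix $G$, $n\ge2$, where $V$ is a Haar unitary and the constants are absolute.

The matrix $Z$ has the same singular values as $B-zW^*$. Let $Z_i$ be the submatrix of $B-zW^*$ formed by the first $i$ block rows and columns. The Schur complement of $Z_{i-1}$ in $Z_i$ has the form $\Sigma_i=G_i-zW_i^*$, where $G_i$ depends only on $W_1,\dots,W_{i-1}$; here $\Sigma_1=Z_1$. The quoted theorem applies to each $\Sigma_i$ conditionally. The off-diagonal blocks are contractions, so block inversion gives
\[
\|Z_i^{-1}\|\le\|Z_{i-1}^{-1}\|+(1+\|Z_{i-1}^{-1}\|)^2\,\|\Sigma_i^{-1}\| .
\]
Thus $\|Z^{-1}\|$ is bounded by a polynomial in $\max_i\|\Sigma_i^{-1}\|$ that depends only on $k$. A union bound completes the proof.
\end{proof}

\subsection{Proof of the main result}\label{subS:main}

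\subsubsection*{Proof of (II)}
Assume $\ep<1$, and take $\delta$ from Lemma~\ref{lem:stab} applied with $\ep/4$. Let $\mc B$ be the set of $\psi$ such that
\[
\big||\psi|^2-1\big|\le\frac\delta2,\qquad\big||\Pi_iB\psi|^2-\La|\Pi_i\psi|^2\big|\le\frac\delta2\ \text{ for all }i,\qquad|F_N(\psi)-\E F_N(g_N)|\ge\frac\ep2 .
\]
We claim that there is $\kappa>0$ such that, for every fixed $r\in(0,1]$ and all large $N$,
\begin{equation}\label{eq:claim}
\sup_{w\in\Omega_r}e^{-N\Phi_N(w)}\mc G_w(\mc B)\le e^{-N(d+5\kappa)}.
\end{equation}
It matters that $\kappa$ does not depend on $r$.

For $w\in\Omega_r$ we have $\|\Gamma(w)^{-1}\|\le C_0:=5/(\La\min_im_i(1-\theta_i))$. By Gaussian concentration, a $1$-Lipschitz function deviates from its $\mc G_w$-mean by more than $t$ with probability at most $2e^{-Nt^2/C_0}$. For fixed $r$, the functions $\Phi_N(w)$, $\Gamma(w)^{-1}$ and $\Gamma(w)^{-1/2}$ are equicontinuous on the compact set $\Omega_r$. So the limits below are uniform in $w$. There are three cases.
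\begin{itemize}
\item $\Phi(w)>d+\delta$. Then $\Phi_N(w)\ge d+\delta/2$ for large $N$.
\item One of the inequalities \eqref{eq:sc} fails. Under $\mc G_w$, the means of $|\Pi_i\psi|^2$ and $|\Pi_iB\psi|^2$ tend to $\int_{A_i}q_w$ and $\int_{T^{-1}A_i}Rq_w$. These variables, and $|\psi|^2$, are squares of $1$-Lipschitz functions with bounded means. So the first two conditions defining $\mc B$ hold together with exponentially small probability.
\item Neither of these occurs. Then Lemma~\ref{lem:stab} applies. Represent both Gaussian vectors as linear images of the same standard one. This shows that the $\mc G_w$-mean of $F_N$ differs from $\E F_N(g_N)$ by at most
\[
\|\Gamma(w)^{-1/2}-S_N^{1/2}\|_2\to\|\sqrt{q_w}-\sqrt{h_\La}\|_{L^2}\le\ep/4 .
\]
So the third condition defining $\mc B$ holds with exponentially small probability.
\end{itemize}
In the last two cases $\Phi_N(w)\ge d-o(1)$, and the exponential rates depend only on $\delta$, $\ep$ and $C_0$. This proves \eqref{eq:claim}.

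Take $\eta$ from Lemma~\ref{lem:det} for this $\kappa$, and put
\[
\omega=\min(\delta/20,\ \ep/2),\qquad r=\eta\omega/2,\qquad r_1=\min(\sqrt\kappa\,r,\ \omega).
\]
By Lemmas~\ref{lem:dom} and~\ref{lem:det} and Markov's inequality, outside an event of probability $e^{-\kappa N+o(N)}$ we have
\begin{equation}\label{eq:good}
\nu_r(\mc B)\le\La^{-N}e^{-N(d+4\kappa)},\qquad\det(\eta^2+Z^*Z)\le\La^Ne^{N(d+2\kappa)}.
\end{equation}

Suppose that \eqref{eq:good} holds, and that some unit vector $\psi_0$ satisfies $|Z\psi_0|\le r_1$ and $|F_N(\psi_0)-\E F_N(g_N)|>\ep$. If $|\psi-\psi_0|\le\omega$, then $|Z\psi|\le3\omega$. Since $W$ is unitary on each block, this gives
\[
\big||\Pi_iB\psi|-\sqrt\La\,|\Pi_i\psi|\big|\le3\omega .
\]
It follows that the whole ball of radius $\omega=2r/\eta$ about $\psi_0$ lies in $\mc B$. By Lemma~\ref{lem:ball},
\[
\nu_r(\mc B)\ge\tfrac34\La^{-N}e^{-N(d+3\kappa)},
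\]
which contradicts \eqref{eq:good} for large $N$. Apply this to each $z$ in a finite $r_1/2$-net of the circle $|z|^2=\La$. We obtain (II) with $\beta=r_1/4$.

\subsubsection*{Proof of (I)}
Let $J_N(\La)$ be the normalized sum in (I), and let $\avg$ denote the average over the circle $|z|^2=\La$. By Jensen's formula,
\[
J_N(\La)+\log\La=\frac1N\avg\log|\det Z|^2 .
\]
For any $\eta$, the right side is at most $N^{-1}\log\avg\det(\eta^2+Z^*Z)$. So Lemma~\ref{lem:det}, Markov's inequality and the Borel--Cantelli lemma give $\limsup_NJ_N(\La)\le d$ almost surely.

For the lower bound, take $r=\eta=e^{-\sqrt N}$. Lemma~\ref{lem:ball} with $\psi_0=0$, followed by Lemmas~\ref{lem:dom} and~\ref{lem:inf}, gives
\[
\E\det(\eta^2+Z^*Z)^{-1}\le\tfrac43\,\E\,\nu_r(\{|\psi|\le2\})\le\La^{-N}e^{-Nd+o(N)}.
\]
By Jensen's inequality, Markov's inequality and Borel--Cantelli, almost surely
\[
\liminf_N\frac1N\avg\log\det(\eta^2+Z^*Z)\ge\log\La+d .
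\]
It remains to remove $\eta$. We have
\[
0\le\frac1N\log\frac{\det(\eta^2+Z^*Z)}{|\det Z|^2}\le\log\Big(1+\frac{\eta^2}{s_{\min}(Z)^2}\Big)\le C'\Big(\frac{\eta}{s_{\min}(Z)}\Big)^{c/2},
\]
with $c$ as in Lemma~\ref{lem:smin}. By that lemma the right side has expectation $O(N^Ce^{-c\sqrt N/2})$, which is summable. So its average over the circle tends to zero almost surely, and $J_N(\La)\to d_\La$ almost surely.

The functions $J_N$ are monotone, and $d_\La$ is continuous in the interior of the admissible interval. Applying the above to the rational $\La$ and to $\Ln$ therefore gives convergence for all admissible $\La$ at once.

Write $\gamma_j=-\log|z_j|^2$, so that $J_N(e^{-\gamma})=N^{-1}\sum_j(\gamma-\gamma_j)^+$. The second difference of this function at $\gamma$, with step $t$, is
\[
\frac1N\sum_j(t-|\gamma-\gamma_j|)^+ .
\]
If $e^{-\gamma\pm t}$ are admissible, it has a positive limit by the strict convexity in Lemma~\ref{lem:var}. So a positive proportion of the $\gamma_j$ lie within $t$ of $\gamma$, which completes (I).

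\subsubsection*{Proof of (III)}
Fix $f\in C(X)$ with $0\le f\le1$, and $\ep>0$. The function $F_N(\psi)=|\Op_N(f)^{1/2}\psi|$ is $1$-Lipschitz, and $\E F_N(g_N)\to\mu_\La(f)^{1/2}$ by Gaussian concentration. By (II) and Borel--Cantelli, each admissible $\La$ has an open neighbourhood $U_\La$ with the following property. Almost surely, for large $N$, every unit eigenvector with $|z|^2\in U_\La$ satisfies
\begin{equation}\label{eq:window}
|\langle\psi,\Op_N(f)\psi\rangle-\mu_\La(f)|\le\ep .
\end{equation}
If $\La'\in U_\La$ is admissible, then (I) provides eigenvalues with $|z|^2\in U_\La\cap U_{\La'}$. Comparing the two estimates gives the deterministic bound $|\mu_\La(f)-\mu_{\La'}(f)|\le2\ep$.

Countably many of the sets $U_\La$ cover the admissible interval, and almost surely \eqref{eq:window} holds eventually for each of them. On this event, for every admissible $\La'$ and every sequence of unit eigenvectors with $|z|^2\to\La'$,
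\[
\limsup_N|\langle\psi_N,\Op_N(f)\psi_N\rangle-\mu_{\La'}(f)|\le3\ep .
\]
Let $\ep\to0$ along a sequence, and let $f$ run through a countable set whose span is dense in $C(X)$. \qed

\end{document}
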